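\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist{itemsep=0pt,topsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title{Short proofs of bounded diameter strengthenings of Ryser's conjecture for three and four colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeBiasio, Kamel, McCourt, and Sheats proved that every 3-colored complete graph can be covered by two monochromatic trees of diameter at most 4, and that every 4-colored complete graph can be covered by three monochromatic subgraphs of diameter at most 6. We give short, self-contained proofs of both statements. For four colors, we replace their case analysis by an argument about the monochromatic distances between a single pair of vertices. The argument also gives a stronger conclusion: the three subgraphs can be taken to be trees of diameter at most 5.
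\end{abstract}

\section{Introduction}

An \emph{$r$-coloring} of a graph assigns one color from $[r]=\{1,\dots,r\}$ to each edge. A \emph{monochromatic $t$-cover} is a collection of at most $t$ monochromatic connected subgraphs which together contain every vertex. The subgraphs may overlap or share a color, and a single vertex counts as a subgraph of any color.

For complete graphs, Ryser's conjecture (see \cite{H}) asserts that every $r$-coloring has a monochromatic $(r-1)$-cover. This was proved by Gy\'arf\'as \cite{Gy} for $r\leq 4$ and by Tuza \cite{T} for $r=5$, while counterexamples for certain large $r$ were recently announced in \cite{O}.

\subsection{Covers of bounded diameter}

Motivated by a fixed point problem, Mili\'cevi\'c proposed that the members of the cover can also be required to have small diameter.

\begin{conjecture}[Mili\'cevi\'c \cite{M1,M2}]\label{con:mil}
For each $r\geq 2$ there is a constant $d$ such that every $r$-colored complete graph has a monochromatic $(r-1)$-cover whose members have diameter at most $d$.
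\end{conjecture}

He obtained $d=8$ for $r=3$ \cite{M1} and $d=80$ for $r=4$ \cite{M2}. In their paper on strengthenings of Ryser's conjecture, DeBiasio, Kamel, McCourt, and Sheats lowered both constants. Their result is the subject of this note.

\begin{theorem}[{DeBiasio, Kamel, McCourt, Sheats \cite[Theorem 2.7]{DKMS}}]\label{thm:DKMS}
Let $K$ be a complete graph.
\begin{enumerate}[label=(\roman*)]
\item Every $3$-coloring of $K$ has a monochromatic $2$-cover by trees of diameter at most $4$.
\item Every $4$-coloring of $K$ has a monochromatic $3$-cover by subgraphs of diameter at most $6$.
\end{enumerate}
\end{theorem}

Pokrovskiy \cite{P} has since shown that, for each fixed $r$, Conjecture \ref{con:mil} is equivalent to Ryser's conjecture for complete graphs, but his reduction gives very large constants. Two companion results of \cite{DKMS} on 2-colorings have been sharpened, by Gy\'arf\'as and S\'ark\"ozy \cite{GS} for graphs of independence number 2, and by DeBiasio, Gy\'arf\'as, and S\'ark\"ozy \cite{DGS} for complete bipartite graphs. We are not aware of an earlier simplification or improvement of Theorem \ref{thm:DKMS}.

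\subsection{Notation}

Throughout, $K$ is a colored complete graph with vertex set $V$, which may be finite or infinite. Following \cite{M2}, we write $d_i(x,y)$ for the length of a shortest $x,y$-path of color $i$ (or $\infty$ if there is none), and we call
\[
B_i(x,t)=\{v\in V: d_i(x,v)\leq t\}
\]
a \emph{ball of radius $t$}. For $S,T\subseteq V$, an \emph{$S,T$-edge} has one end in $S$ and the other in $T$.

\section{Overview of the paper}

We prove Theorem \ref{thm:DKMS}(i) in Section \ref{sec:r3}. In Section \ref{sec:r4} we prove the following, which contains Theorem \ref{thm:DKMS}(ii).

\begin{theorem}\label{thm:main}
Every $4$-colored complete graph has a monochromatic $3$-cover by trees of diameter at most $5$.
\end{theorem}

The proof of Theorem \ref{thm:DKMS}(ii) in \cite{DKMS} fixes a vertex, defines twelve subsets of its neighborhood, and analyzes the containments among them until a pair of 2-colored complete bipartite graphs remains. It then applies a classification of such graphs to each of the two and works through the combinations of outcomes.

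We look instead at the four distances $d_1(x,y),\dots,d_4(x,y)$ between two vertices. In a counterexample, if two of them are at most 3, then all four are at most 2 (Claim \ref{clm:close}). This one statement does two things. It bounds the diameter of every monochromatic component by 2, and it shows that two vertices which share components of two colors share components of all four. The pigeonhole principle then finishes the proof. No outside result is used, not even the case $r=4$ of Ryser's conjecture.

Several ingredients have earlier sources. Monochromatic distances and balls are the language of \cite{M2} and \cite{P}. Our proof for three colors is a condensed form of the one in \cite{DKMS}, and ends with the same kind of monochromatic complete bipartite graph. The vertices $t,t'$ in Claim \ref{clm:far} form the configuration (P1) of \cite[Lemma 4.18]{DKMS}, although we do not need that lemma. The closing pigeonhole step is the standard degree argument for linear intersecting hypergraphs; see Franceti\'c, Herke, McKay, and Wanless \cite[Section 2]{FHMW}.

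\section{Covering with monochromatic trees of bounded diameter}

We start with two observations. The first supplies all of the trees that we use.

\begin{observation}\label{obs:tree}
Let $x,y\in V$ and let $i$ be a color.
\begin{enumerate}[label=(\alph*)]
\item $B_i(x,2)$ lies in a color $i$ tree of diameter at most $4$.
\item If $d_i(x,y)\leq 3$, then $B_i(x,1)\cup B_i(y,1)$ lies in a color $i$ tree of diameter at most $5$.
\item If $d_i(x,y)=2$, then $B_i(x,2)\cup B_i(y,1)$ lies in a color $i$ tree of diameter at most $5$.
\end{enumerate}
\end{observation}

\begin{proof}
Given a color $i$ tree, attach as a leaf each outside vertex which sends an edge of color $i$ to it. This increases the diameter by at most 2. For (a), do this twice starting from $x$. For (b), do it once starting from a shortest $x,y$-path of color $i$. For (c), do it twice starting from the first edge of that path.
\end{proof}

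The second holds because two vertices at distance at least 3 have no common neighbor.

\begin{observation}\label{obs:pair}
If $d_j(x,y)\geq 3$, then the sets $B_i(x,1)\cup B_i(y,1)$ with $i\neq j$ cover $V$.
\end{observation}

\subsection{Complete graphs, \texorpdfstring{$r=3$}{r=3}}\label{sec:r3}

\begin{proof}[Proof of Theorem \ref{thm:DKMS}(i)]
By Observation \ref{obs:tree}(a), it suffices to cover $V$ by two balls of radius 2. Fix $x\in V$ and let $U=V\setminus B_1(x,2)$. If some $u\in U$ lies in both $B_2(x,2)$ and $B_3(x,2)$, then for each $i\in\{2,3\}$ the set $B_i(x,1)\cup B_i(u,1)$ lies in a ball of radius 2, and we are done by Observation \ref{obs:pair}. So suppose there is no such $u$.

Write $U=U_2\cup U_3$, where $U_i=U\cap B_i(x,1)$. A $U_2,U_3$-edge of color 2 or 3 would have an end in $B_2(x,2)\cap B_3(x,2)$, so all $U_2,U_3$-edges have color 1. If $U_2$ and $U_3$ are both non-empty, then $U\subseteq B_1(u,2)$ for any $u\in U$. Otherwise $U\subseteq B_i(x,1)$ for some $i$. In either case, $B_1(x,2)$ and one more ball of radius 2 cover $V$.
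\end{proof}

\subsection{Complete graphs, \texorpdfstring{$r=4$}{r=4}}\label{sec:r4}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call a set of vertices \emph{small} if it lies in a monochromatic tree of diameter at most 5. In particular, balls of radius 2 are small. Suppose for contradiction that
\begin{equation}\label{eq:star}
\text{no three small sets cover } V. \tag{$\star$}
\end{equation}

\begin{claim}\label{clm:far}
If $d_3(x,y)\geq 4$ and $d_4(x,y)\geq 4$, then the set $W$ of vertices outside
\[
B_1(x,2)\cup B_1(y,1)\cup B_2(x,2)\cup B_2(y,1)
\]
is small.
\end{claim}

\begin{proof}
Suppose not. Each vertex of $W$ sends color 3 to one of $x,y$ and color 4 to the other. Let $S$ consist of those which send color 3 to $x$, and let $T=W\setminus S$. An $S,T$-edge of color 3 or 4 would complete an $x,y$-path of length 3 in that color, so every $S,T$-edge has color 1 or 2.

By \eqref{eq:star}, there is a vertex $v$ outside $B_3(x,2)\cup B_4(x,2)\cup B_4(y,2)$. The edge $xv$ has color 1 or 2, and by symmetry we may assume it has color 1. For $s\in S$, the edge $vs$ does not have color 3 since $v\notin B_3(x,2)$, nor color 4 since $v\notin B_4(y,2)$, nor color 1 since $s\notin B_1(x,2)$. Thus $S\subseteq B_2(v,1)$.

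As $W$ is not small, there exists $t\in W\setminus B_2(v,2)$. Then $t\in T$ and $t$ sends no edge of color 2 to $S$, so $S\subseteq B_1(t,1)$. In the same way, there exists $t'\in W\setminus B_1(t,2)$, and it satisfies $t'\in T$ and $S\subseteq B_2(t',1)$.

We have shown that for each $j\in\{1,2\}$, some vertex of $T$ sends only color $j$ to $S$. Exchanging the names of colors 3 and 4 exchanges $S$ and $T$, so also some vertex $s\in S$ sends only color 1 to $T$. Now $st'$ has both color 1 and color 2, a contradiction.
\end{proof}

\begin{claim}\label{clm:close}
If $d_i(x,y)\leq 3$ for two colors $i$, then $d_i(x,y)\leq 2$ for all four colors $i$.
\end{claim}

\begin{proof}
Among the pairs $x,y$ for which this fails, choose one whose second smallest distance is least. Name the colors so that the distances $\delta_i=d_i(x,y)$ are non-decreasing in $i$. Then $\delta_1=1$, $\delta_2\in\{2,3\}$, and $\delta_4\geq 3$.

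If $\delta_3\leq 3$, then Observations \ref{obs:pair} and \ref{obs:tree}(b) cover $V$ by three small sets, contrary to \eqref{eq:star}. So $\delta_4\geq\delta_3\geq 4$ and Claim \ref{clm:far} applies. Since $B_1(y,1)\subseteq B_1(x,2)$, we have
\[
V=W\cup B_1(x,2)\cup \bigl(B_2(x,2)\cup B_2(y,1)\bigr),
\]
where the first two sets are small. If $\delta_2=2$, then the third set is small by Observation \ref{obs:tree}(c), contrary to \eqref{eq:star}.

So $\delta_2=3$. Any vertex $z$ with $d_2(x,z)=2$ is within distance 2 of $x$ in two colors, namely color 2 and the color of $xz$. By the choice of $x,y$, the claim holds for the pair $x,z$, and hence $z\in B_1(x,2)$. We may therefore replace the third set by $B_2(x,1)\cup B_2(y,1)$, which is small by Observation \ref{obs:tree}(b). This again contradicts \eqref{eq:star}.
\end{proof}

By Claim \ref{clm:close}, no two vertices are at distance exactly 3 in any color, as they are at distance 1 in another. So every monochromatic component has diameter at most 2, and is therefore small. Call two vertices \emph{twins} if they lie in a common component of each of the four colors. This is an equivalence relation, and each component is a union of twin classes. By Claim \ref{clm:close} again, two vertices which lie in common components of two colors are twins.

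Any two classes lie in a common component, so by \eqref{eq:star} there are more than six classes. Take six vertices from different classes. Two of the five edges from one of them to the others have the same color, say 1. Hence some component $C$ of color 1 contains vertices $x_1,x_2,x_3$ from three different classes.

Let $v$ be any vertex outside $C$; there is one by \eqref{eq:star}. The edges from $v$ to $C$ have colors in $\{2,3,4\}$, and any two of them with the same color end in twins. It follows that $C$ consists of just the classes of $x_1,x_2,x_3$, and that one of the edges $vx_1,vx_2,vx_3$ has color 2. Thus the color 2 components containing $x_1$, $x_2$, and $x_3$ cover both $C$ and $V\setminus C$, contradicting \eqref{eq:star}.
\end{proof}

\section{A further problem}

The random coloring used in \cite{DKMS} for three colors also shows that the constant in Theorem \ref{thm:main} is within one of best possible.

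\begin{example}
For large $n$, some $4$-coloring of $K_n$ has no monochromatic $3$-cover by trees of diameter at most $3$.
\end{example}

\begin{proof}
Color the edges independently and uniformly at random. A monochromatic tree of diameter at most 3 lies in a set of the form $B_i(a,1)\cup B_i(b,1)$, and there are at most $(4n^2)^3$ ways to choose the colors and centers of three such sets. Fix one choice, and a color $j$ which it does not use. Each vertex which is not a center sends color $j$ to all of the centers with probability at least $4^{-6}$, independently of the others, and is then uncovered. So a cover exists with probability at most $(4n^2)^3(1-4^{-6})^{n-6}$, which tends to 0.
\end{proof}

We have not been able to close the remaining gap.

\begin{problem}
Does every $4$-colored complete graph have a monochromatic $3$-cover by trees of diameter at most $4$?
\end{problem}

\end{document}
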